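# Tighter Limits for Decentralized Data Shuffling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In decentralized data shuffling, $K$ workers redistribute a dataset over a shared link without help from a master. Wan, Tuninetti, Ji, Caire and Piantanida determined the minimum worst-case load under uncoded storage to within a factor of $3/2$. They determined it exactly when each worker stores one batch or at least $K-2$ batches.

We show that their converse is not tight at any other storage size. Our new converse reduces the factor to $32/25$ for all system parameters, and to $1+O(\mu^{-2})$ when each worker stores $\mu$ batches. For $1\le\mu\le2$ we determine the tradeoff exactly as $K\to\infty$: the load is a fraction $(4-\mu)/3$ of the dataset. We also give two new schemes. The first lowers the best known uncoded-storage load at $\mu=3$ for large $K$. The second shows that coded storage can strictly outperform uncoded storage for every $K\ge3$.

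## I. Introduction

Distributed learning algorithms periodically reassign training data among their workers, and the resulting traffic can be a major cost. If the workers have spare storage, coding across the requests of several workers reduces this traffic.

### A. Centralized Data Shuffling

Coded shuffling was introduced by Lee et al. [2] for a master that holds the dataset and broadcasts to the workers. Under uncoded storage, the worst-case load of this model is known exactly. The converse is due to Attia and Tandon [3], and the matching scheme to Elmahdy and Mohajer [4].

### B. Decentralized Data Shuffling

Wan et al. [1] removed the master, so that every transmission must be computed from the storage of one worker. They gave a converse and three schemes, called A, B and C, whose combination is within a factor of $3/2$ of the converse. Krishnan, Natarajan and Lalitha [6] later derived the same converse from a general bound for data exchange. To our knowledge, the factor $3/2$ has not been improved, and it was not known which side of the gap is loose.

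### C. Relation to Distributed Computing, Index Coding and Caching

The converses of [1] and [6] follow the induction of Li et al. [5] for coded distributed computing. We use the same chain-rule step, which extends the acyclic bound of index coding [8]. Instead of averaging uniformly over the workers, we apply it along random orderings adapted to the shuffle.

With uncoded storage, each shuffle is an embedded index coding problem [7], for which submodularity is a standard tool [9]. Our first scheme develops the idea behind Scheme C, which comes from two-sender index coding [11]. Our second adapts the coded prefetching of Gómez-Vilardebó [10].

### D. Contributions

1. *A converse for all parameters.* It is strictly larger than the converse of [1] wherever that bound was not already known to be tight. It reduces the gap from $3/2$ to $32/25$.
2. *The exact large-system tradeoff for at most two batches.* In this range, memory-sharing with Scheme C is asymptotically optimal.
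3. *A nearly exact result for bounded replication.* If no bit is stored more than $m$ times, Scheme A is asymptotically optimal up to a relative error that decays factorially in $m$.
4. *Two new schemes.* They show that the combined scheme of [1] is not optimal in general, and that restricting to uncoded storage has a cost.

We do not determine the exact tradeoff for finite $K$ and $1<\mu<K-2$, or its limit for $\mu>2$.

### E. Paper Organization

Section II gives the model and Section III the known results that we use. Section IV states our results. Section V proves the converses, and Section VI presents the schemes and compares the bounds. Section VII concludes. Four lemmas are proved in the Appendix.

### F. Notation Convention

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. The curve *through* a sequence of points is their piecewise linear interpolation.

## II. System Model

We use the model of [1]. There are $K$ workers and $N=Kq$ independent data units $F_1,\dots,F_N$, each consisting of $B$ uniform bits. As usual, $B$ may be taken suitably divisible. Each worker can store $MB$ bits, and we put
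$$\mu=M/q\in[1,K].$$
In time slot $t$, the units are partitioned into batches $\mathcal A^t_1,\dots,\mathcal A^t_K$ of $q$ units each. The storage $Z_k^t$ of worker $k$ must determine batch $\mathcal A_k^t$, and it is chosen without knowledge of later partitions. A master fills the initial storages and then leaves.

*Data shuffling phase.* Once the new partition is announced, worker $k$ broadcasts a function $X_k$ of $Z_k^{t-1}$. It must recover its new batch from $Z_k^{t-1}$ and $X=(X_1,\dots,X_K)$.

*Storage update phase.* Worker $k$ computes $Z_k^t$ from $Z_k^{t-1}$ and $X$.

*Objective.* A scheme has worst-case load $R$ if $\sum_kH(X_k)\le RB$ in every slot, for every sequence of partitions. The infimum of such $R$ is $R^\star$. It is denoted $R^\star_{\rm u}$ when the storage is *uncoded*, meaning that each worker stores a subset of the data bits.

## III. Relevant Known Results

All results in this section concern uncoded storage.

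1. *Converse* [1, Thm. 1]. The ratio $R^\star_{\rm u}/q$ is at least the curve through the points $(m,\ell^\circ_m)$, $m\in[K]$, where
$$\ell_m^\circ=\frac{K-m}{m}\cdot\frac{K}{K-1}.\tag{1}$$
This bound is tight for $\mu=1$ and for $\mu\ge K-2$, and hence everywhere if $K\le4$.

2. *Achievability* [1, Thms. 2–4 and Sec. VI-D]. For $K\ge5$, the combined scheme achieves $R/q\le r_m$ at $\mu=m$, where
$$r_m=\begin{cases}\ell_m^\circ,&m\in\{1,K-2,K-1,K\},\\[2pt] \dfrac{2K(K-2)}{3(K-1)},&m=2,\\[6pt] \dfrac{K-m}{m}\Big(1+\dfrac{K}{(K-1)(m-1)}\Big),&3\le m\le K-3.\end{cases}\tag{2}$$
Memory-sharing achieves the curve through these points. For $g\in[K-1]$, Scheme A achieves $R/q=(K-g)/g$ at $\mu=1+g(K-1)/K$ and stores each bit at most $g+1$ times.

3. *Centralized shuffling* [3], [4]. At $\mu=m\in[K]$, the optimal load with a master is $R_{\rm cen}=q(K-m)/m$.

## IV. Main Results

### 1) Converse

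For $K\ge 5$, define
$$\delta_m=3^{-m}\Big(1-\frac{4m^2}{(K-1)^2}\Big)^+$$
and
$$\ell_m=\begin{cases}\dfrac{K-m}{m}\cdot\dfrac{m+2}{m+1}\,(1-\delta_m),&2\le m\le K-3,\\[6pt] \ell^\circ_m,&m\in\{1,K-2,K-1,K\}.\end{cases}\tag{3}$$

**Theorem 1 (General converse).** *For $K\ge5$, the ratio $R^\star_{\rm u}/q$ is at least the curve through the points $(m,\ell_m)$, $m\in[K]$. This curve is strictly above the converse (1) for every $\mu\in(1,K-2)$.*

Thus (1) is tight if and only if $\mu=1$ or $\mu\ge K-2$. The next two bounds are designed for large systems.

**Theorem 2 (Converse for small storage).** *For every $J\in[K]$,*
$$\frac{R^\star_{\rm u}}N\ge\Big(1-\frac JK\Big)\Big(1-\frac{(J+2)(\mu-1)}{3J}\Big).$$

**Theorem 3 (Converse for bounded replication).** *Let $m\ge2$ be an integer. Every scheme with uncoded storage in which no bit is stored by more than $m$ workers has*
$$\frac RN\ge\frac{1-m^2/\sqrt K}{m-1+1/\lfloor e\,(m-1)!\rfloor}.$$

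Scheme A with $g=m-1$ belongs to this class and has $R/N<1/(m-1)$. As $K\to\infty$, it is therefore optimal in the class within a factor of $49/48$ for $m=4$ and $261/260$ for $m=5$.

### 2) Achievability

**Theorem 4 (Scheme D).** *For $K\ge3$ and $\mu=3$, the load $11N/23$ is achievable with uncoded storage in which each bit is stored at most three times.*

At $\mu=3$, the combined scheme of [1] has $R/N\to1/2$ as $K\to\infty$, so Scheme D is better for large $K$.

**Theorem 5 (Scheme E).** *For every integer $g\ge1$ and $\mu=1+1/g$, we have $R^\star\le N(g+1)/(g+2)$.*

### 3) Optimality

**Theorem 6 (Order optimality).** *For all $(K,q,M)$, the combined scheme of [1] has load at most $\frac{32}{25}R^\star_{\rm u}$.*

*More precisely, let $K\ge5$ and $m\le\mu\le m+1$. The ratio is then at most $\max\{\gamma_m,\gamma_{m+1}\}$, where $\gamma_m=1$ for $m\in\{1,K-2,K-1,K\}$ and otherwise*
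$$\gamma_2=\frac54,\qquad\gamma_3=\frac{32}{25},\qquad\gamma_m=\frac{(m+1)^3}{(m-1)(m+2)^2(1-3^{-m})}\quad(m\ge4).$$
*In particular, the ratio is $1+O(\mu^{-2})$ uniformly in $K$ and $q$.*

The corresponding bound in [1] is $1+O(\mu^{-1})$.

**Theorem 7 (Asymptotic optimality for $\mu\le2$).** *For $K\ge5$ and $1\le\mu\le2$,*
$$\frac{4-\mu}3-\frac3{\sqrt K}\le\frac{R^\star_{\rm u}}N\le\frac{4-\mu}3.$$

**Corollary 1 (Cost of peer-to-peer operation).** *At an integer $\mu=m\in[3,K-3]$, we have $R^\star_{\rm u}/R_{\rm cen}=1+1/m+O(m^{-2})$, uniformly in $K$ and $q$.*

**Corollary 2 (Coded storage is better).** *If $K\ge3$ and $g>2K/(K-2)$ is an integer, then $R^\star<R^\star_{\rm u}$ at $\mu=1+1/g$. Strict inequality also holds at every fixed $\mu\in(1,2)$ for all sufficiently large $K$.*

The following table gives the bounds on $R/N$ under uncoded storage as $K\to\infty$.

| $\mu=m$ | Converse of [1] | Theorems 1 and 2 | Theorem 3 (at most $m$ copies) | Achievable |
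|---|---|---|---|---|
| 2 | $1/2$ | $2/3$ | $2/3$ | $2/3$ |
| 3 | $1/3$ | $65/162\approx0.401$ | $5/11\approx0.455$ | $11/23\approx0.478$ |
| 4 | $1/4$ | $8/27\approx0.296$ | $16/49\approx0.327$ | $1/3$ |

## V. Proofs of the Converse Bounds

### A. Sub-block Division and Orderings of the Workers

Fix a scheme with uncoded storage and worst-case load $R$. Fix a slot $t$ and all partitions before it.

A *sub-block* $u$ consists of the bits of one data unit that are stored by exactly a given set of workers, called its *holders*. Its *owner* is the worker whose old batch contains the unit, and is always a holder. Its *receiver* is the worker whose new batch contains the unit. We write $|u|$ for the length of $u$ and $\|\mathcal P\|$ for the total length of a family $\mathcal P$ of sub-blocks.

If $x_m$ is the fraction of all bits that have $m$ holders, then
$$\sum_mx_m=1,\qquad\sum_m m\,x_m\le\mu.\tag{4}$$

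We consider only cyclic shuffles. Label the workers $1,\dots,K$ modulo $K$, and let worker $k$ receive the old batch of worker $k-1$. For each labeling,
$$L:=\sum_jH(X_j)\le RB.$$
The storage does not depend on the labeling, so we may average our bounds over all $K!$ labelings.

For a fixed shuffle, define
$$h_j(\mathcal P)=H(X_j\mid\text{all sub-blocks outside }\mathcal P).$$
The sub-blocks are independent. Hence $h_j$ is nondecreasing and submodular, with $h_j(\emptyset)=0$ and $h_j(\mathcal P)\le H(X_j)$. It depends only on the members of $\mathcal P$ held by $j$, and removing $u$ lowers it by at most $|u|$.

We use the following standard consequence of submodularity [12]. Let $\mathcal R=\{u_1,\dots,u_n\}$ and
$$\Delta_{j,v}=h_j(\{u_1,\dots,u_v\})-h_j(\{u_1,\dots,u_{v-1}\}).$$
Then
$$h_j(\mathcal S)\ge\sum_{v:\,u_v\in\mathcal S}\Delta_{j,v}\qquad\text{for all }\mathcal S\subseteq\mathcal R.\tag{5}$$
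In particular, if a random $\mathcal S$ contains each member of $\mathcal R$ with probability at least $c$, we get Shearer's inequality [13]:
$$\mathbb E\,h_j(\mathcal S)\ge c\,h_j(\mathcal R).\tag{6}$$

Now order the workers. We call a sub-block *decoded* if its receiver strictly precedes all its holders. Otherwise it is *charged* to its first holder. Let $\mathcal P_*$ be the decoded members of $\mathcal P$, and let $\mathcal P_j$ be those charged to $j$.

**Lemma 1.** *For every ordering and every family $\mathcal P$,*
$$\sum_jh_j(\mathcal P)\ge\|\mathcal P_*\|+\sum_jh_j(\mathcal P_j).$$

**Lemma 2.** *Consider a random ordering. Suppose that $u$ is decoded with probability $\alpha_u$, and is charged to each one of its holders with probability at least $\beta_u\in[0,1)$. Then*
$$L\ge\sum_u\frac{\alpha_u}{1-\beta_u}\,|u|.$$

For a uniformly random ordering, a sub-block with $m$ holders that its receiver lacks has $\alpha_u=\beta_u=1/(m+1)$. Lemma 2 then gives it weight $1/m$, which is the weight used in [1] and [6]. We choose a better distribution.

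### B. Proof of Theorem 1

Let $U_1,\dots,U_K$ be independent and uniform on $[0,1]$. List the workers in three stages.

1. List all $k$ with $U_k<U_{k-1}$, in increasing order of $U_k$.
2. As long as some unlisted $k$ has $k-1$ unlisted and $k+1$ listed, list such a $k$.
3. List the remaining workers.

**Charged sub-blocks.** Let $u$ have $m$ holders, and let $j$ be one of them. Consider the set formed by the holders, the receiver and $j-1$. It has at most $\min\{m+2,K\}$ elements. If $U_j$ is the smallest value on this set, then $j$ is listed in the first stage and $u$ is charged to $j$. We may therefore take
$$\beta_u=\frac1{\min\{m+2,K\}}.\tag{7}$$
For $m=1$ we instead take $\beta_u=1-\alpha_u$, so that Lemma 2 gives $u$ weight one.

**Decoded sub-blocks.** Let $n$ be the number of *peaks*, that is, of indices $k$ with $U_k>\max\{U_{k-1},U_{k+1}\}$. After the first stage, the unlisted workers form $n$ maximal arcs of the cycle, each ending at a peak. The second stage lists all but the first worker of each arc.

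Thus the first two stages list $K-n$ workers. Each such worker $k$ comes before $k-1$, and no worker of the third stage does.

Call the pair (owner, holder set) the *type* of a sub-block. There are $K\binom{K-1}{m-1}$ types with $m$ holders. Suppose that worker $k$ is listed in one of the first two stages, after $v$ other workers. It then decodes $\binom{K-v-2}{m-1}$ of these types: the owner is $k-1$, and the other holders are any workers listed later. The total number of decoded types is
$$\sum_{v=0}^{K-n-1}\binom{K-v-2}{m-1}=\binom{K-1}m-\binom{n-1}m.\tag{8}$$

**Lemma 3.** $\ \mathbb E\binom{n-1}m\le\delta_m\binom{K-1}m$ *for $m\in[K]$.*

Under a uniformly random labeling, a fixed sub-block with $m$ holders has a uniformly random type. By (8) and Lemma 3, the average of its $\alpha_u$ is at least
$$(1-\delta_m)\frac{\binom{K-1}m}{K\binom{K-1}{m-1}}=(1-\delta_m)\frac{K-m}{Km}.$$
Apply Lemma 2 with (7) and average over the labelings. Since $\delta_m=0$ for $m\ge K-2$, we obtain
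$$R/q\ge\sum_mx_m\ell_m.\tag{9}$$

**Lemma 4.** *The sequence $\ell_1,\dots,\ell_K$ is convex and nonincreasing, and $\ell_m>\ell^\circ_m$ for $2\le m\le K-3$.*

Jensen's inequality, (4) and (9) now give the bound. At every $\mu\in(1,K-2)$, the interpolation puts positive weight on a corner point with $2\le m\le K-3$. This gives the strict improvement. ∎

**Example 1.** Let $K=5$ and $\mu=2$. There are at most two peaks, so six of the twenty types with two holders are always decoded. Equation (7) gives $\beta_u=1/4$. Hence $R^\star_{\rm u}/q\ge5\cdot\frac6{20}\cdot\frac43=2$, whereas (1) gives $15/8$.

### C. Random Orderings of Arcs

Theorems 2 and 3 use Lemma 1 on a continuum of families. We then choose weights for which the unknown entropies cancel.

Cut the cycle into $J$ arcs of at most $\lceil K/J\rceil$ workers each. Call a sub-block *internal* if its owner is not the last worker of its arc. Its receiver then lies in the same arc.

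Under a uniformly random labeling, a fixed sub-block is internal with probability $1-J/K$. Given the position of one worker, any other worker lies in the same arc with probability at most
$$\frac{\lceil K/J\rceil-1}{K-1}\le\frac1J.\tag{10}$$

Fix the labeling, and give the arcs independent uniform marks in $[0,1]$. Let $V_j$ be the mark of the arc containing $j$. Order the arcs by decreasing mark, and traverse each arc from its last worker to its first. The receiver of an internal sub-block then precedes its owner.

Let $\mathcal Q$ be a fixed family of internal sub-blocks. For $\lambda\in[0,1]$, let $\mathcal P$ consist of its members whose owner has mark greater than $\lambda$. Define
$$T_j(\lambda)=\mathbb E\,h_j\big(\{u\in\mathcal P:\text{the owner of $u$ is outside the arc of }j\}\big)$$
and $T=\sum_jT_j$.

The family in this expectation is independent of $V_j$, and it equals $\mathcal P$ when $V_j\le\lambda$. Hence
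$$\mathbb E\,h_j(\mathcal P)\le(1-\lambda)H(X_j)+\lambda T_j(\lambda).$$
Lemma 1 gives
$$(1-\lambda)L+\lambda T(\lambda)\ge\mathbb E\|\mathcal P_*\|+\sum_j\mathbb E\,h_j(\mathcal P_j).\tag{11}$$

### D. Proof of Theorem 2

Let $\mathcal Q$ contain all internal sub-blocks. For $u\in\mathcal Q$, define:

- $e_u$, the number of holders in the owner's arc, not counting the owner;
- $f_u$, the number of holders outside that arc;
- $g_u$, the random number of holders in arcs that precede the owner's arc.

Let $\mathcal R_j$ consist of the members of $\mathcal Q$ whose owner has mark in $(\lambda,V_j)$. Given $V_j=v>\lambda$, each other arc has its mark in this interval independently with probability $v-\lambda$. Therefore
$$\mathbb E\,h_j(\mathcal R_j)=\int_\lambda^1T_j(1-v+\lambda)\,dv=\int_\lambda^1T_j(y)\,dy.\tag{12}$$

A member of $\mathcal R_j$ held by $j$ is charged to $j$ unless another holder precedes $j$. Over all $j$, this exception occurs exactly $(g_u-1)^+$ times for each $u\in\mathcal P$. Thus
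$$\sum_jh_j(\mathcal P_j)\ge\sum_jh_j(\mathcal R_j)-\sum_{u\in\mathcal P}(g_u-1)^+|u|.$$
Moreover, $u$ is decoded if $e_u=g_u=0$, and
$$\mathbf 1\{e_u=g_u=0\}-(g_u-1)^+\ge1-e_u-g_u.$$
We have $\Pr(u\in\mathcal P)=1-\lambda$ and $\mathbb E[g_u\mathbf 1\{u\in\mathcal P\}]=f_u(1-\lambda)^2/2$. Substituting into (11) and using (12) gives
$$(1-\lambda)L+\lambda T(\lambda)\ge\int_\lambda^1T(y)\,dy+\sum_{u\in\mathcal Q}|u|\Big[(1-\lambda)(1-e_u)-\frac{(1-\lambda)^2}2f_u\Big].$$

Integrate over $\lambda\in[0,1]$. Both terms containing $T$ integrate to $\int_0^1yT(y)\,dy$, so they cancel. What remains is
$$L\ge\sum_{u\in\mathcal Q}|u|\Big(1-e_u-\frac{f_u}3\Big).$$

Finally, average over the labelings. If $u$ has $m$ holders, then $e_u+f_u=m-1$. By (10), the mean of $e_u+f_u/3$, conditional on $u$ being internal, is at most $(m-1)\big(\frac13+\frac2{3J}\big)$. The theorem follows from (4). ∎

### E. Proof of Theorem 3

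Let $\mathcal Q$ contain the internal sub-blocks whose holders lie in pairwise distinct arcs. A member with $i\le m$ holders belongs to $\mathcal P_*$ if its owner's mark exceeds both $\lambda$ and the marks of the other holders. This has probability
$$\int_\lambda^1v^{i-1}dv\ge\frac{1-\lambda^m}m.$$

Condition on $V_j=v>\lambda$, and generate the other marks as follows. Each other arc is declared *late* independently with probability $v$, and receives an independent uniform variable $V'\in[0,1]$. Its mark is $vV'$ if it is late and $v+(1-v)V'$ otherwise.

Let $\mathcal R$ consist of the members of $\mathcal Q$ that are held by $j$ and whose owner is in another arc with $V'>\lambda/v$. Then $\mathbb E\,h_j(\mathcal R)=T_j(\lambda/v)$.

A member of $\mathcal R$ lies in $\mathcal P_j$ if the arcs of all its other holders are late. Given all the variables $V'$, this has probability at least $v^{m-1}$. By (6),
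$$\mathbb E[h_j(\mathcal P_j)\mid V_j=v]\ge v^{m-1}T_j(\lambda/v).$$
Hence (11) gives
$$(1-\lambda)L+\lambda T(\lambda)\ge\frac{1-\lambda^m}m\|\mathcal Q\|+\int_\lambda^1v^{m-1}T(\lambda/v)\,dv.\tag{13}$$

Put $\lambda=1/y$, multiply by $e^{-y}y^m$, and integrate over $y\ge1$. After the substitution $z=yv$, the last term becomes
$$\int_1^\infty e^{-y}\int_1^yz^{m-1}T(1/z)\,dz\,dy=\int_1^\infty e^{-z}z^{m-1}T(1/z)\,dz.$$
This cancels the term $\lambda T(\lambda)$ on the left of (13).

Let $I_k=e\int_1^\infty e^{-y}y^k\,dy$. Then $I_0=1$ and $I_k=kI_{k-1}+1$, so $I_k=\lfloor e\,k!\rfloor$ for $k\ge1$. We are left with
$$(I_m-I_{m-1})L\ge\frac{I_m-1}{m}\|\mathcal Q\|,$$
which is the same as
$$L\ge\frac{\|\mathcal Q\|}{m-1+1/I_{m-1}}.$$

Take $J=\lceil\sqrt K\rceil$. By (10), a fixed sub-block lies in $\mathcal Q$ for at least a fraction
$$1-\frac JK-\binom m2\frac1J\ge1-\frac{m^2}{\sqrt K}$$
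of the labelings. Averaging completes the proof. ∎

## VI. Achievable Schemes and Optimality

In both schemes, a worker stores its current batch together with a permanent part that never changes. The storage update only replaces the old batch by the new one.

### A. Scheme D in Theorem 4

**Data partitioning and storage.** Split each unit into $23K^2$ equal pieces indexed by $(s,j,l)\in[23]\times[K]^2$. Workers $j$ and $l$ permanently store piece $(s,j,l)$ of every unit. The storage is at most $q+2N/K=3q$, and each bit is stored at most three times.

**Data shuffling phase.** The bipartite multigraph joining the old and new owner of each unit is $q$-regular, so it splits into $q$ perfect matchings, as in [4]. We treat each matching separately. Within a matching, worker $k$ wants the unit owned by $d(k)$, where $d$ is a permutation.

Arrange the pieces into 23 arrays indexed by $(i,j,l)\in[K]^3$, one array for each $s$. There are three kinds of array, with the following entries at $(i,j,l)$:

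- an $a$-array contains piece $(s,j,l)$ of the unit owned by $i$;
- a $b$-array contains piece $(s,i,l)$ of the unit owned by $j$;
- a $c$-array contains piece $(s,i,j)$ of the unit owned by $l$.

Every entry at $(i,j,l)$ is stored by workers $i$, $j$ and $l$. Define commuting invertible shifts by
$$(xw)(i,j,l)=w(d(i),j,l),\quad(yw)(i,j,l)=w(i,d(j),l),\quad(zw)(i,j,l)=w(i,j,d(l)).$$
All sums below are over $\mathbb F_2$.

We say that *role 1 knows* an array if worker $i$ can compute its entry at $(i,j,l)$, for all $(i,j,l)$. Roles 2 and 3 are defined in the same way using workers $j$ and $l$.

Role 1 initially knows, and can transmit, every expression in the piece arrays that does not involve $x$. Its knowledge is closed under sums and under $y^{\pm1}$ and $z^{\pm1}$. It also learns every shift of every transmitted array. Its goal is to learn $xa$ for each $a$-array. Likewise, role 2 needs every $yb$, and role 3 needs every $zc$.

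Take eleven arrays $a_1,a_2,a_3,b_1,\dots,b_4,c_1,\dots,c_4$, and put $E=a_1+yb_1+c_1$. The transmissions are
$$\begin{aligned}
\text{role 1:}\quad&U=a_2+yb_2+zc_1,&&V=a_3+zE,\\
\text{role 2:}\quad&S=b_4+xb_2+zb_3+xzb_1,\\
\text{role 3:}\quad&U'=c_2+yb_3+xa_1,&&V'=c_3+yc_4+xE.
\end{aligned}$$

*Role 1* obtains $xa_1$ from $U'$, $xE$ from $V'$, and $x(b_2+zb_1)$ from $S$. It then computes
$$xa_2=xU+y\cdot x(b_2+zb_1)+z(xE+xa_1),\qquad xa_3=xV+z\cdot xE.$$

*Role 2* obtains $yb_2$ from $U$, $yb_3$ from $U'$, and $yb_1$ from $V$. It then obtains $yb_4$ from $yS$ and $yc_4$ from $V'$.

*Role 3* obtains $zc_1$ from $U$, $zE$ from $V$, and $z(b_3+xb_1)$ from $S$. It then computes
$$zc_2=zU'+y\cdot z(b_3+xb_1)+x(zE+zc_1),\qquad z(c_3+yc_4)=zV'+x\cdot zE.$$

Repeat this construction on eleven further arrays, marked with bars, interchanging $a\leftrightarrow c$, $x\leftrightarrow z$ and roles $1\leftrightarrow3$. In this copy, role 2 learns $y\bar a_4$ and role 1 learns $x(\bar a_3+y\bar a_4)$.

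Let $b_0$ be the last array. Role 2 transmits
$$W=b_0+x\bar a_4+zc_4.$$
From $W$, role 1 obtains $x\bar a_4$ and hence $x\bar a_3$. Role 3 obtains $zc_4$ and hence $zc_3$. Role 2 computes $yb_0=yW+x\cdot y\bar a_4+z\cdot yc_4$.

All demands are now met. Each matching uses eleven transmitted arrays, so the load is
$$q\cdot\frac{11K^3}{23K^2}=\frac{11N}{23}.\qquad∎$$

### B. Scheme E in Theorem 5

The stored sums and the use of differences within a unit follow [10]. We add one family of stored sums so that a worker can make the transmission that would otherwise require a server.

**Data partitioning and storage.** Split each unit into $g(g+2)N^g$ equal pieces. For each
$$k\in[K],\quad l\in\{0,\dots,g+1\},\quad s\in[q],\quad\mathbf n\in[N]^g,$$
reserve $g$ pieces, one from each of $F_{n_1},\dots,F_{n_g}$. Do this so that every piece is reserved exactly once; the counts match.

Worker $k$ permanently stores the XOR $Y(k,l,s,\mathbf n)$ of these pieces. Its $(g+2)qN^g$ sums occupy $q/g$ units, so $\mu=1+1/g$ suffices.

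**Data shuffling phase.** Number the units within each old batch and each new batch. For $\mathbf f\in[N]^{g+1}$, let $\mathbf f_{-l}$ be $\mathbf f$ with coordinate $l$ deleted. Associate the following $g+2$ stored sums with $\mathbf f$:

- for $l\in[g+1]$, the sum $Y_l=Y(k,l,s,\mathbf f_{-l})$, where $F_{f_l}$ is unit number $s$ in the new batch of worker $k$;
- the sum $Y_0=Y(k,0,s,\mathbf f_{-1})$, where $F_{f_1}$ is unit number $s$ in the old batch of worker $k$.

Every stored sum is associated with exactly one $\mathbf f$. The $g(g+2)$ pieces in these sums form $g+1$ nonempty classes, one for each coordinate of $\mathbf f$. Choose a piece $w_l$ in class $l$.

The old owner of $F_{f_l}$ sends $w_l\oplus w$ for every other piece $w$ in class $l$. The old owner of $F_{f_1}$ also sends $Y_0\oplus w_1$.

Every worker can now compute $\bigoplus_iw_i$. The new owner of $F_{f_l}$ stores $Y_l$, from which it computes $\bigoplus_{i\ne l}w_i$. It therefore recovers $w_l$, and then all of class $l$.

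This delivers $g(g+2)$ pieces with $g(g+2)-(g+1)+1=g(g+1)$ transmissions. The load is $N(g+1)/(g+2)$. ∎

### C. Optimality Results

**Proof of Theorem 6.** The case $K\le4$ is settled in [1]. For $K\ge5$, both bounds are linear between consecutive integers. It therefore suffices to show that $r_m\le\gamma_m\ell_m$ for $2\le m\le K-3$.

For $m=2$,
$$\frac{r_2}{\ell_2}=\frac K{(K-1)(1-\delta_2)},\qquad\delta_2=\frac{(K-5)(K+3)}{9(K-1)^2}.$$
The ratio is at most $5/4$ if $\delta_2\le\frac{K-5}{5(K-1)}$. This is an equality for $K=5$. For $K\ge6$, it follows from $5(K+3)\le9(K-1)$.

For $m=3$, we have $K\ge6$ and
$$\frac{r_3}{\ell_3}=\frac{2(3K-2)}{5(K-1)(1-\delta_3)}.$$
The ratio is at most $32/25$ if $\delta_3\le\frac{K-6}{16(K-1)}$. For $K\le7$, this holds because $\delta_3=0$. For $K\ge8$, it reads
$$16(K-7)(K+5)\le27(K-6)(K-1),$$
or $11K^2-157K+722\ge0$. This quadratic has negative discriminant.

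For $4\le m\le K-3$, use $\frac K{K-1}\le\frac{m+3}{m+2}$ and $\delta_m\le3^{-m}$ in (2) and (3). This gives $r_m/\ell_m\le\gamma_m$. Finally,
$$\gamma_m=\frac1{1-3^{-m}}\Big(1+\frac{3m+5}{(m-1)(m+2)^2}\Big)$$
is decreasing in $m$, equals $75/64<32/25$ at $m=4$, and is $1+O(m^{-2})$. ∎

**Proof of Theorem 7.** The upper bound follows by memory-sharing from $r_1=K$ and $r_2\le2K/3$. For $1\le\mu\le2$, Theorem 2 gives
$$\frac{R^\star_{\rm u}}N\ge\frac{4-\mu}3-\frac2{3J}-\frac JK.$$
Take $J=\lceil\sqrt K\rceil$. ∎

**Proof of Corollary 1.** By Theorem 1 and (2),
$$\Big(1+\frac1{m+1}\Big)(1-3^{-m})\le\frac{R^\star_{\rm u}}{R_{\rm cen}}\le1+\frac{m+3}{(m+2)(m-1)}.$$
Both sides are $1+1/m+O(m^{-2})$. ∎

**Proof of Corollary 2.** At $\mu=1+1/g$, the converse (1) and Theorem 5 give
$$\frac{R^\star_{\rm u}}N\ge1-\frac K{2g(K-1)},\qquad\frac{R^\star}N\le1-\frac1{g+2}.$$
The second bound is smaller than the first when $g(K-2)>2K$.

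For the second claim, memory-share among the achievable points $(\mu,R/N)=(1,1)$, $(3/2,3/4)$ and $(2,2/3)$. The resulting curve is strictly below $(4-\mu)/3$ on $(1,2)$. Now apply Theorem 7. ∎

## VII. Conclusions

The earlier converse for decentralized data shuffling is loose throughout the range in which its tightness was open. Orderings adapted to the shuffle reduce the gap to $32/25$ and determine the large-system tradeoff for $\mu\le2$.

The exact tradeoff remains open elsewhere in that range. Scheme D shows that closing the gap requires schemes beyond those of [1]. We also do not know whether the limit in Theorem 3 remains a lower bound when only the average number of copies of a bit is at most $m$. By Corollary 2, removing the restriction to uncoded storage changes the answer.

## Appendix

**Proof of Lemma 1.** Let $\Phi(\mathcal P)=H(X\mid C)$, where $C$ is the collection of sub-blocks outside $\mathcal P$. Subadditivity gives $\Phi(\mathcal P)\le\sum_jh_j(\mathcal P)$.

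Let $k$ be the first worker, and write $Z_k$ for its old storage. Let $\mathcal D$ consist of the members of $\mathcal P$ that have receiver $k$ and are not held by $k$. The message $X_k$ is a function of $Z_k$, and $\mathcal D$ is a function of $(X,Z_k)$. Therefore
$$\begin{aligned}\Phi(\mathcal P)&=H(X_k\mid C)+H(X\mid X_k,C)\\&\ge H(X_k\mid C)+H(X\mid Z_k,C)\\&=h_k(\mathcal P_k)+\|\mathcal D\|+H(X\mid\mathcal D,Z_k,C).\end{aligned}$$
The last term is $\Phi(\mathcal P')$, where $\mathcal P'$ omits all members held or received by $k$.

Repeat the argument with the next worker and $\mathcal P'$, and continue through the ordering. When worker $j$ is reached, the remaining members that it holds are exactly $\mathcal P_j$. The successive families $\mathcal D$ partition $\mathcal P_*$. ∎

**Proof of Lemma 2.** Enumerate the sub-blocks as $u_1,\dots,u_n$ so that $\beta_{u_1}\ge\dots\ge\beta_{u_n}$. Define $\Delta_{j,v}\ge0$ as in (5), and put $\Delta_v=\sum_j\Delta_{j,v}$. Note that $\Delta_{j,v}=0$ unless $j$ holds $u_v$.

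Apply Lemma 1 to $\{u_1,\dots,u_w\}$, use (5), and take expectations. This gives
$$S_w:=\sum_{v\le w}\big[(1-\beta_{u_v})\Delta_v-\alpha_{u_v}|u_v|\big]\ge0\qquad\text{for every }w.$$
The weights $\omega_v=1/(1-\beta_{u_v})$ are positive and nonincreasing. With $\omega_{n+1}=0$, summation by parts yields
$$\sum_v\Delta_v-\sum_v\omega_v\alpha_{u_v}|u_v|=\sum_v(\omega_v-\omega_{v+1})S_v\ge0.$$
Finally, $\sum_v\Delta_v\le L$. ∎

**Proof of Lemma 3.** Let $\nu_m(K)=\mathbb E\binom{n-1}m$ for a cycle of length $K\ge2$. We use the classical insertion argument for peaks.

A uniformly random cyclic arrangement of $K+1$ values arises by inserting the largest value into a uniformly random gap of an arrangement of the other $K$. The number of peaks is unchanged for the $2n$ gaps next to a peak. Otherwise it increases by one.

Since $n\binom{n-1}{m-1}=m\binom{n-1}m+m\binom{n-1}{m-1}$, we obtain for $m\ge1$
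$$\nu_m(K+1)=\nu_m(K)+\mathbb E\Big[\Big(1-\frac{2n}K\Big)\binom{n-1}{m-1}\Big]=\Big(1-\frac{2m}K\Big)\big(\nu_m(K)+\nu_{m-1}(K)\big).$$

We prove $\nu_m(K)\le3^{-m}\binom{K-1}m$ by induction on $K$. The cases $K=2$ and $m=0$ are immediate. If $2m\ge K$, the recursion forces $\nu_m(K+1)=0$. Otherwise,
$$\nu_m(K+1)\le\Big(1-\frac{2m}K\Big)3^{-m}\Big[\binom{K-1}m+3\binom{K-1}{m-1}\Big]=3^{-m}\Big(1-\frac{4m^2}{K^2}\Big)\binom Km.$$
This completes the induction. Replacing $K$ by $K-1$ in these last bounds gives the lemma. ∎

**Proof of Lemma 4.** For $2\le m\le K-3$, the inequality $\ell_m>\ell_m^\circ$ is equivalent to
$$\delta_m<\frac{K-m-2}{(K-1)(m+2)}.$$
This is clear if $\delta_m=0$. Otherwise $2m<K-1$, and
$$\delta_m=3^{-m}\,\frac{K-1+2m}{K-1}\cdot\frac{K-1-2m}{K-1}<2\cdot3^{-m}\,\frac{K-m-2}{K-1}.$$
The claim follows because $2\cdot3^{-m}\le1/(m+2)$ for $m\ge2$.

For convexity, put
$$f(m)=\frac{(K-m)(m+2)}{m(m+1)}=\frac{2K}m-\frac{K+1}{m+1}-1.$$
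We have $\ell_m\le f(m)$ for $2\le m\le K-2$, and $\ell_m\ge(1-3^{-m})f(m)$ for $2\le m\le K-1$. Also,
$$f(m-1)-2f(m)+f(m+1)=\frac{4K}{(m-1)m(m+1)}-\frac{2(K+1)}{m(m+1)(m+2)}\ge\frac{2K}{(m-1)m(m+1)}$$
and
$$f(m+1)\le f(m-1)\le\frac{K(m+1)}{(m-1)m}.$$
Hence, for $3\le m\le K-2$,
$$\ell_{m-1}-2\ell_m+\ell_{m+1}\ge\frac{2K}{(m-1)m(m+1)}\Big(1-\frac{5(m+1)^2}{3^{m+1}}\Big)>0.$$

At $m=2$, the second difference is at least $K-\frac43(K-2)+\frac13(K-3)>0$. At $m=K-1$, it equals the second difference of the convex sequence (1). A nonnegative convex sequence ending at zero is nonincreasing. ∎
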